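\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{obs}[theo]{Observation}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Gh}{\hat{\mathbb{G}}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sym}{\mathrm{sym}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Coset Acyclicity at Elementary Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Otto has shown that finite groups and groupoids have finite,
symmetry-preserving unfoldings without short coset cycles. The size bounds
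implicit in his constructions are towers of exponentials. We give a direct
algebraic construction which, for groups, is of elementary size: a group $\G$
with $n$ involutive generators has an $N$-acyclic unfolding of order at most
$2^{|\G|^{(2N)^n}}$. This is triply exponential in $n$, against a doubly
exponential lower bound. We also obtain $N$-acyclic hypergraph coverings of
elementary size. For groupoids we show that the kernel of the unfolding can be
made to consist of $p$-groups, for any prescribed prime $p$.
\end{abstract}

\tableofcontents

\section{Introduction}

A finite group can imitate a free group in several ways. The most familiar is
large girth, which excludes short relations between the generators. Coset
acyclicity is more demanding. It excludes short non-degenerate relations
between \emph{arbitrary elements} of subgroups generated by subsets of the
generators. Since these subgroups grow along with the group, every step taken
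to remove old cycles threatens to create new ones.

Otto~\cite{Otto12,Otto} has shown that this circle can be broken. Every finite
group with involutive generators has a finite $N$-acyclic unfolding that
retains its symmetries \cite[Theorem~5.3]{Otto}, and so has every finite
groupoid \cite[Theorem~10.4]{Otto}. These results yield finite, locally
acyclic coverings of hypergraphs, and they led Auinger, Bitterlich and
Otto~\cite{ABO} to the solution of the $F$-inverse cover problem. Closely
related groups occur in simplicial non-positive curvature, in the work of
Januszkiewicz and \'Swi\c{a}tkowski~\cite{JS} and, with finite $p$-groups, of
Arzhantseva et al.~\cite{ABJLMS}.

All these constructions work their way up through the sizes of the generator
subsets. In~\cite{Otto} each step passes to a permutation group on a graph
that contains the previous Cayley graph. The size bound that can be read off
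is therefore a tower of exponentials whose height grows with the number of
generators. B\'ar\'any, Gottlob and Otto~\cite{BGO} avoid the non-elementary
size of such hypergraph coverings at the price of \emph{weak} acyclicity, where
short cycles may survive provided they become harmless in projection. We know
of no earlier elementary bound for $N$-acyclicity itself, for groups or for
hypergraph coverings.

Our aim is to supply such bounds. For $N\geq3$ we obtain the following.
\begin{enumerate}
\item[(1)] Every finite group $\G$ with $n$ involutive generators has a fully
symmetric $N$-acyclic unfolding of order at most $2^{|\G|^{(2N)^n}}$
(Theorem~\ref{groupthm}). It is an extension of a subgroup of a power of $\G$
by a $p$-group of class at most $(N-2)^{n-1}$. In general a class of
$N^{\Omega(n)}$ and an order of $2^{N^{\Omega(n)}}$ are necessary for $N\geq8$
(Proposition~\ref{lowerprop}).
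\item[(2)] Every finite groupoid has a fully symmetric $N$-acyclic unfolding
whose kernel consists of $p$-groups, for any prescribed prime $p$
(Theorem~\ref{groupoidthm}).
\item[(3)] Every hypergraph with hyperedge set $S$ and width $w$ has an
$N$-acyclic covering with at most $2^{|S|^{4(N-2)^{w-1}}}$ hyperedges
(Theorem~\ref{hyperthm}).
\end{enumerate}
These results fall short of the ideal statement, which would be a doubly
exponential bound for groups and groupoids alike. In~(1) a gap of one
exponential remains, and the size bound in~(2) is explicit but still a tower.

The construction behind~(1) and~(3) consists of a single quotient. We take
Magnus's representation of a free group by power series~\cite{Magnus} and
force any $k$ generators to generate a Lie algebra of class at most
$(N-2)^{k-1}$. To exclude a potential cycle we let the group act on a linear
version of Otto's amalgamation chains. The idea of a chain with $N-2$ links is
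his, and retractions onto generated subgroups are a central tool
in~\cite{JS,ABJLMS,ABO}. The saving comes from the links. A whole Cayley graph
is replaced by a Lie algebra, and membership in a double coset is recognised
by a mixed second derivative. The logarithmic derivative used for this is the
group form of the classical Dynkin operator, cf.~\cite{Reut}.

\subsection*{Terminology and notation}

We adopt the terminology of~\cite{Otto}. An \emph{$\E$-group} is a group with
a distinguished generating set $E$ of pairwise distinct, non-trivial
involutions, and $\G[\alpha]$ is the subgroup generated by
$\alpha\subseteq E$. We write $\Gh\succeq\G$, and call $\Gh$ an
\emph{unfolding} of $\G$, if the identity on $E$ extends to a homomorphism
$\Gh\to\G$. A \emph{symmetry} of $\G$ is a permutation of $E$ that extends to
an automorphism. Linear operators act from the right and are composed from
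left to right, except for derivations and algebra homomorphisms, which are
written on the left. A \emph{Lie monomial} is an iterated bracket of letters,
where $[y,z]=yz-zy$.

\section{General patterns}

\subsection{Coset cycles over set systems}

It pays to restrict the generator subsets under consideration to a given
family. The cost of acyclicity will depend mainly on the height of that family.

\begin{defi}[set system]
A \emph{set system of height $n\geq1$} on a finite set $X$, $|X|\geq2$, is a
family $\cF$ of subsets of $X$ that contains $\emptyset$ and $X$ and is closed
under intersection, together with a \emph{level} function
$\ell\colon\cF\to\{0,\dots,n\}$ such that $\ell(\emptyset)=0$ and
$\ell(u)<\ell(v)$ whenever $u\subsetneq v$.
\end{defi}

\begin{defi}[$N$-acyclicity]\label{acycdef}
Let $P$ be a group with generators indexed by $X$, and $P[v]$ the subgroup
generated by $v\subseteq X$. A \emph{coset cycle} of length $m\geq2$ over $\cF$
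consists of $v_i\in\cF$ and $h_i\in P[v_i]$, for $i\in\Z_m$, such that
$h_0h_1\cdots h_{m-1}=1$ and, for all $i$,
\[
\text{(separation)}\qquad
h_i\notin P[v_{i-1}\cap v_i]\,P[v_i\cap v_{i+1}].
\]
$P$ is \emph{$N$-acyclic over $\cF$} if there is no such cycle of length up
to~$N$.
\end{defi}

For an $\E$-group and the family of all subsets of $E$ this is $N$-acyclicity
as in~\cite{Otto}: pointed cosets $(g_i\G[\alpha_i],g_i)$ correspond to the
elements $h_i=g_i^{-1}g_{i+1}$. No $v_i$ in a coset cycle is $X$, for otherwise
separation would fail at $i+1$. If $P[u]\cap P[v]=P[u\cap v]$ for all
$u,v\in\cF$, then there are no coset cycles of length~$2$.

\subsection{Truncated algebras and their groups}\label{algsec}

Fix $N\geq3$ and a set system $(\cF,\ell)$ of height $n$ on $X$. Put
\[
c_0:=0,\qquad c_k:=(N-2)^{k-1}\ \ (k\geq1),\qquad c:=c_n,
\]
so that $(N-2)c_{k-1}\leq c_k$. By Bertrand's postulate we may fix an odd
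prime $p$ with $c<p\leq2c+1$.

\begin{defi}[the group $P(\cF)$]\label{Pdef}
Let $A$ be the quotient of the free associative algebra $\Fp\langle X\rangle$
by the ideal $J$ generated by
\begin{enumerate}
\item[(i)] all words of length $c+1$;
\item[(ii)] all Lie monomials of degree $c_{\ell(v)}+1$ in letters from $v$,
for all $v\in\cF$.
\end{enumerate}
$P=P(\cF)$ is the group of units of $A$ generated by the elements
$\exp x=\sum_{i\leq c}x^i/i!$ for $x\in X$.
\end{defi}

The ideal $J$ is homogeneous in each letter. So $A$ is graded, with basis $X$
in degree~$1$, and for every $v\subseteq X$ it carries an endomorphism $\pi_v$
and a derivation $\partial_v$ given by
\[
\pi_vx=\begin{cases}x&(x\in v)\\0&(x\notin v),\end{cases}
\qquad
\partial_vx=\begin{cases}0&(x\in v)\\x&(x\notin v).\end{cases}
\]
All these maps commute. We write $L[v]\subseteq A$ for the Lie algebra
generated by $v$, and $L:=L[X]$.

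\begin{obs}\label{basicobs}
\begin{enumerate}
\item[(a)] $P$ is a $p$-group of class at most $c$, and
$\log_2|P|\leq2^{c+1}|X|^c$.
\item[(b)] For $v\in\cF$, $L[v]$ vanishes in degrees above $c_{\ell(v)}$.
\item[(c)] $\pi_v$ retracts $P$ onto $P[v]$. Hence
$P[u]\cap P[v]=P[u\cap v]$.
\item[(d)] For $y\in A$, $\partial_vy=0$ if, and only if, $\pi_vy=y$.
\item[(e)] A map $X\to X\cup\{0\}$ that sends each $v\in\cF$ into
$v'\cup\{0\}$ for some $v'\in\cF$ with $\ell(v')\leq\ell(v)$ induces
endomorphisms of $A$ and of $P$.
\end{enumerate}
\end{obs}

\begin{proof}
$P\subseteq1+A_+$, where the part $A_+$ of positive degree satisfies
$A_+^{c+1}=0$ and has dimension at most $2|X|^c$. With
$2\log_2(2c+1)\leq2^{c+1}$ this gives~(a). Lie monomials are linear
combinations of left-normed ones, which gives~(b), and (b) gives~(e). Claim~(c)
is clear. For~(d), $\partial_v$ multiplies each word by its number of letters
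outside $v$, and this number is less than $p$.
\end{proof}

Two derivatives suffice to recognise a double coset.

\begin{lem}\label{witnesslem}
Let $u,v,u'\subseteq X$ and $g\in P[v]$, and put $D(g):=g^{-1}\partial_ug$.
If $\partial_{u'}D(g)=0$, then $g\in P[u\cap v]\,P[v\cap u']$.
\end{lem}

\begin{proof}
The product rule gives
\begin{equation}\label{cocycle}
D(gh)=h^{-1}D(g)h+D(h).
\end{equation}
Let $h:=\pi_{u'}g\in P[v\cap u']$. By Observation~\ref{basicobs}(d),
$D(g)=\pi_{u'}D(g)=D(h)$. Applying~\eqref{cocycle} to $g=(gh^{-1})h$ we find
$D(gh^{-1})=0$. So $gh^{-1}$ is fixed by $\pi_u$ and lies in $P[u\cap v]$.
\end{proof}

\section{Linear amalgamation chains}\label{chainsec}

Fix $v_0,v_1,\dots,v_{m+1}\in\cF$ with $1\leq m\leq N-2$ and
$v_1,\dots,v_m\neq X$. Abbreviate $\pi_j:=\pi_{v_j}$ and
$\partial_j:=\partial_{v_j}$. We build an $A$-module with one link for each of
$v_1,\dots,v_m$. A vector that crosses link $j$ picks up the second derivative
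of Lemma~\ref{witnesslem} as a new tensor factor.

Let $T_0:=\Fp$ and $T_j:=L[v_1]\otimes\cdots\otimes L[v_j]$, let $T_j'$ be a
second copy of $T_j$, and put
\[
M:=T_0\oplus T_1'\oplus T_1\oplus\cdots\oplus T_m'\oplus T_m .
\]
Under the total grading, $M$ lives in degrees at most $mc_{n-1}\leq c$.
For $y\in L$, the operator $\Delta(y)$ acts on each summand by
\[
z_1\otimes\cdots\otimes z_j\ \longmapsto\
\sum_{i}z_1\otimes\cdots\otimes[z_i,\pi_iy]\otimes\cdots\otimes z_j ,
\]
and by $0$ on $T_0$. This is a representation of the Lie algebra $L$. For
$1\leq j\leq m$ and $y\in L[v_j]$ we define three \emph{transitions}, each of
them zero outside its indicated domain:
\[
\begin{array}{lll}
a_j(y)\colon T_{j-1}\to T_j', & & s\mapsto s\otimes y,\\[2pt]
b_j(y)\colon T_j'\to T_j, & & s\otimes z\mapsto s\otimes[z,y],\\[2pt]
d_j(y)\colon T_{j-1}\to T_j, & & s\mapsto s\otimes y .
\end{array}
\]
For $f\in\{a_j,b_j,d_j\}$, $y,y'\in L[v_j]$ and $z\in L$ they satisfy
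\begin{equation}\label{rules}
[f(y),\Delta(z)]=f([y,\pi_jz]),\qquad a_j(y)\,b_j(y')=d_j([y,y']).
\end{equation}
For $f=b_j$ the first rule is the Jacobi identity, and the other cases are
immediate. Finally, for $y\in L$, let
\[
R_j(y):=a_j(\partial_{j-1}\pi_jy)+b_j(\partial_{j+1}\pi_jy)
+d_j(\partial_{j+1}\partial_{j-1}\pi_jy).
\]

\begin{obs}\label{linkobs}
For each $j$, $\Delta+R_j$ is a representation of the Lie algebra $L$.
\end{obs}

\begin{proof}
Write $\partial,\partial'$ for $\partial_{j-1},\partial_{j+1}$, and let
$\bar y=\pi_jy$, $\bar z=\pi_jz$. By~\eqref{rules}, the commutator of
$\Delta(y)+R_j(y)$ and $\Delta(z)+R_j(z)$ is the sum of $\Delta([y,z])$ and
\begin{gather*}
a_j\bigl([\partial\bar y,\bar z]+[\bar y,\partial\bar z]\bigr)
+b_j\bigl([\partial'\bar y,\bar z]+[\bar y,\partial'\bar z]\bigr)\\
{}+d_j\bigl([\partial'\partial\bar y,\bar z]+[\bar y,\partial'\partial\bar z]
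+[\partial\bar y,\partial'\bar z]+[\partial'\bar y,\partial\bar z]\bigr).
\end{gather*}
By the product rule the displayed expression is $R_j([y,z])$.
\end{proof}

\begin{defi}[chain module]
The \emph{chain module} is $M$ as an $\Fp\langle X\rangle$-module, where the
letter $x$ acts by $\rho(x):=\Delta(x)+\sum_{j=1}^mR_j(x)$.
\end{defi}

If $x\in v_j$ then $\partial_jx=0$. So $R_{j-1}(x)$ has no $b$- or $d$-part,
and $R_{j+1}(x)$ has no $a$- or $d$-part. We record what this means.

\begin{obs}\label{splitobs}
Let $x\in v_j$, $0\leq j\leq m+1$. No transition in $\rho(x)$ leads into
$T_{j-1}$, and none leads out of $T_j$. Hence, for $1\leq j\leq m$, the link
\[
M_j:=T_{j-1}\oplus T_j'\oplus T_j,
\]
the sum of the summands before it, and the sum of the summands after it are
all invariant under $\rho(x)$. On $M_j$, $\rho(x)$ agrees with
$\Delta(x)+R_j(x)$.
\end{obs}

The next lemma explains the choice of the numbers $c_k$. A set of letters
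either fits into a link, which then splits off, or meets that link in a set of
lower level.

\begin{lem}\label{modulelem}
$J$ annihilates $M$. So $M$ is an $A$-module and $P$ acts on it.
\end{lem}

\begin{proof}
Each $\rho(x)$ raises the degree by $1$, so words of length $c+1$ act as~$0$.
Let $v\in\cF$ have level $k\geq1$, and let $Y$ be a Lie monomial of degree
$c_k+1$ in letters from $v$. Its value in $L$ is $0$. Call $j\in\{1,\dots,m\}$
\emph{full} if $v\subseteq v_j$. For full $j$,
Observations~\ref{linkobs} and~\ref{splitobs} show that $Y$ annihilates $M_j$.

Let $M'$ be the sum of those summands that belong to no $M_j$ with $j$ full.
By Observation~\ref{splitobs}, $M'$ is invariant under the letters $x\in v$,
which act on it as
\[
\rho'(x):=\Delta(x)+\sum_{j\text{ not full}}R_j(x).
\]
It suffices to show that $\rho'(Y)=0$. We claim that, for any Lie monomial $Z$
in letters from $v$, $\rho'(Z)-\Delta(Z)$ is a linear combination of non-empty
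products of transitions $a_j(y),b_j(y),d_j(y)$, in which no $j$ is full, each
argument $y$ is a homogeneous element of $L[v\cap v_j]$, and the degrees of the
arguments add up to the degree of $Z$. This holds for letters. It is preserved
under brackets: the commutator of two such products is a difference of such
products, and the commutator of such a product with $\Delta(Z')$ is a sum of
such products by~\eqref{rules}.

A non-zero product of transitions follows the order of the summands of $M$.
After merging factors $a_j(y)b_j(y')$ by~\eqref{rules}, it has at most one
factor for each $j$. As $j$ is not full, $v\cap v_j$ is a member of $\cF$ of
level less than $k$, and the argument of that factor has degree at most
$c_{k-1}$ by Observation~\ref{basicobs}(b). So the degrees add up to at most
$mc_{k-1}\leq c_k$. For $Z=Y$ all products therefore vanish, and
$\rho'(Y)=\Delta(Y)=0$.
\end{proof}

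\begin{lem}\label{crosslem}
Let $1\leq j\leq m$, let $0\neq s\in T_{j-1}$, and let $g\in P[v_j]$ lie
outside $P[v_{j-1}\cap v_j]\,P[v_j\cap v_{j+1}]$. Then $s\cdot g$ has a
non-zero component in $T_j$.
\end{lem}

\begin{proof}
Let $\varepsilon$ be a central variable with $\varepsilon^2=0$, and let
$\theta\colon A\to A[\varepsilon]$ be the algebra homomorphism
$y\mapsto y+\varepsilon\,\partial_{j+1}y$. Identify $M_j$ with
$T_{j-1}\otimes B$, where
\[
B:=\Fp\mathbf{e}\oplus L[v_j]\oplus\varepsilon L[v_j].
\]
A letter $x\in v_j$ acts on this tensor product through $\Delta(x)$ on the
first factor, and on the second through
\[
\mathbf{e}\mapsto\theta(\partial_{j-1}x),\qquad
z\mapsto[z,\theta x]\quad\text{for }z\in L[v_j]\oplus\varepsilon L[v_j].
\]
As all degrees are less than $p$, $\exp x$ acts as the tensor product of the
exponentials of these two operators. Let $D(g):=g^{-1}\partial_{j-1}g$. Since
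$\partial_{j-1}x\in\{0,x\}$, we have $D(\exp x)=\partial_{j-1}x$, and
$\theta(\partial_{j-1}x)$ commutes with $\theta x$. So $g=\exp x$ acts on $B$ by
\[
\mathbf{e}\mapsto\mathbf{e}+\theta D(g),\qquad
z\mapsto\theta(g)^{-1}z\,\theta(g).
\]
By~\eqref{cocycle} these formulae extend to all products of such elements,
i.e.\ to all $g$ in the finite group $P[v_j]$. The $T_j$-component of
$s\cdot g$ is therefore $s'\otimes\partial_{j+1}D(g)$, where $s'$ is the image
of $s$ under an invertible operator. It is non-zero by Lemma~\ref{witnesslem}.
\end{proof}

\begin{theo}\label{purethm}
For every set system $\cF$ of height $n$ and every $N\geq3$, the $p$-group
$P(\cF)$, of class at most $(N-2)^{n-1}$, is $N$-acyclic over $\cF$.
\end{theo}

\begin{proof}
Observation~\ref{basicobs}(c) excludes cycles of length $2$. Suppose that
$h_j\in P[v_j]$, $0\leq j\leq m+1$, form a coset cycle of length $m+2\leq N$
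with $m\geq1$. We apply $h_0,h_1,\dots,h_{m+1}$ in turn to the vector
$1\in T_0$ of the chain module, using Observation~\ref{splitobs} at each step.

The element $h_0$ fixes this vector. Assume that, after $h_{j-1}$, the vector
has a non-zero component in $T_{j-1}$ and none beyond. For $j\leq m$, $h_j$
keeps its earlier components before $M_j$, and carries the
$T_{j-1}$-component to a vector in $M_j$ with non-zero $T_j$-component, by
Lemma~\ref{crosslem}. So after $h_m$ there is a non-zero component in $T_m$.
The last element $h_{m+1}$ acts invertibly on $T_m$ and moves nothing else into
$T_m$. Thus $h_0\cdots h_{m+1}$ does not fix $1\in T_0$, a contradiction.
\end{proof}

\section{Construction of small N-acyclic E-groups}

\subsection{Unfolding a given group}

Let $\G$ be a finite $\E$-group, $n:=|E|\geq1$. We first make $\G$ retractable.
Let $Q$ be the subgroup of $\prod_{\beta\subseteq E}\G$ generated by the
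elements, again denoted $e\in E$, whose $\beta$-coordinate is $e$ if
$e\in\beta$ and $1$ otherwise. Then $Q\succeq\G$, $|Q|\leq|\G|^{2^n}$, and $Q$
has all the symmetries of $\G$. Deletion of the generators outside $\alpha$
defines a retraction $\sigma_\alpha\colon Q\to Q[\alpha]$, because the
$\beta$-coordinate of $\sigma_\alpha q$ is the $(\alpha\cap\beta)$-coordinate
of $q$. In particular $Q[\alpha]\cap Q[\beta]=Q[\alpha\cap\beta]$.

We now use the directed edges of the Cayley graph of $Q$ as letters, in the
manner of the semidirect products in~\cite{ABO}. Let
$X:=\{x_{q,e}\colon q\in Q,e\in E\}$, and let $\cF$ consist of the sets
\[
X(q,\alpha):=\{x_{r,e}\colon r\in qQ[\alpha],\ e\in\alpha\},
\qquad \ell(X(q,\alpha)):=|\alpha| .
\]
The intersection of $X(q,\alpha)$ and $X(q',\beta)$ is
$X(r,\alpha\cap\beta)$ if the two cosets share an element $r$, and empty
otherwise. So $\cF$ is a set system of height $n$. Let $P:=P(\cF)$. By
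Observation~\ref{basicobs}(e), left translation on $X$ induces an action
$u\mapsto{}^qu$ of $Q$ on $P$. We define
\[
\Gh:=\langle\hat e\colon e\in E\rangle\subseteq P\rtimes Q,\qquad
\hat e:=\bigl(\exp(x_{1,e})\exp(-x_{e,e}),\,e\bigr).
\]
Each $\hat e$ is an involution, so $\Gh$ is an $\E$-group with
$\Gh\succeq Q$. Any $(u,q)\in\Gh[\alpha]$ has $u\in P[X(1,\alpha)]$.

Extend $\sigma_\alpha$ to letters by sending $x_{q,e}$ to
$x_{\sigma_\alpha q,e}$ if $e\in\alpha$, and to $0$ otherwise. This sends
$X(q,\beta)$ into $X(\sigma_\alpha q,\alpha\cap\beta)\cup\{0\}$. By
Observation~\ref{basicobs}(e) we obtain an endomorphism $\sigma_\alpha$ of
$P\rtimes Q$, which retracts $\Gh$ onto $\Gh[\alpha]$.

\begin{lem}\label{transferlem}
If $h=(u,q)\in\Gh$ and $u\in P[X(1,\beta)]\,P[X(q,\gamma)]$, then
$h\in\Gh[\beta]\,\Gh[\gamma]$.
\end{lem}

\begin{proof}
We first show that $q\in Q[\beta]Q[\gamma]$. Let $\chi$ be the characteristic
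function of $Q[\beta]$, and let $f\colon P\to\Fp$ be the homomorphism that
applies the linear form $x_{r,e}\mapsto\chi(re)-\chi(r)$ to the part of
degree~$1$. Writing $h$ as a product of generators $\hat e$, we get
$f(u)=2(\chi(q)-1)$ by telescoping. If $Q[\beta]$ and $qQ[\gamma]$ were
disjoint, then $f$ would vanish on $P[X(1,\beta)]$ and on $P[X(q,\gamma)]$,
while $\chi(q)=0$. This is impossible, as $p$ is odd.

So there are $a=(u_a,q_a)\in\Gh[\beta]$ and $b=(u_b,q_b)\in\Gh[\gamma]$ with
$q=q_aq_b$. Write $h=a\,(u',1)\,b$, so that
$u=u_a\cdot{}^{q_a}u'\cdot{}^{q_a}u_b$. Here $u_a\in P[X(1,\beta)]$, and
${}^{q_a}u_b\in P[X(q_a,\gamma)]=P[X(q,\gamma)]$. Translating by
$q_a^{-1}\in Q[\beta]$ we find $u'=yz$ with $y\in P[X(1,\beta)]$ and
$z\in P[X(1,\gamma)]$. With $\sigma:=\sigma_{\beta\cap\gamma}$ we have
$\sigma_\beta u'=y\,\sigma z$ and $\sigma_\gamma u'=(\sigma y)\,z$, whence
\[
u'=(\sigma_\beta u')\,(\sigma u')^{-1}(\sigma_\gamma u').
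\]
As $(u',1)\in\Gh$, these three factors lie in $\Gh[\beta]$,
$\Gh[\beta\cap\gamma]$ and $\Gh[\gamma]$, respectively.
\end{proof}

\begin{theo}\label{groupthm}
Let $\G$ be a finite $\E$-group with $n$ generators, and $N\geq3$. There is an
$N$-acyclic $\E$-group $\Gh\succeq\G$ that has every symmetry of $\G$ and
satisfies
\[
|\Gh|\leq2^{|\G|^{(2N)^n}} .
\]
It is an extension of a subgroup of $\G^{2^n}$ by a $p$-group of class at most
$(N-2)^{n-1}$.
\end{theo}

\begin{proof}
Suppose $h_i=(u_i,r_i)\in\Gh[\alpha_i]$, $i\in\Z_m$, form a coset cycle with
$m\leq N$. Put $q_i:=r_0\cdots r_{i-1}$ and $v_i:=X(q_i,\alpha_i)$. Then
${}^{q_i}u_i\in P[v_i]$, and the product of these elements is $1$. Moreover,
\[
v_{i-1}\cap v_i=X(q_i,\alpha_{i-1}\cap\alpha_i),\qquad
v_i\cap v_{i+1}=X(q_ir_i,\alpha_i\cap\alpha_{i+1}).
\]
By Theorem~\ref{purethm} separation fails for some ${}^{q_i}u_i$. After
translation by $q_i^{-1}$, Lemma~\ref{transferlem} shows that it also fails for
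$h_i$. So $\Gh$ is $N$-acyclic.

A symmetry of $\G$ acts on $Q$ and on $X$, and preserves $\cF$ and $\ell$. It
therefore acts on $P\rtimes Q$, where it permutes the $\hat e$ as required.
The kernel of $\Gh\to Q$ is a subgroup of $P$. Finally
$|X|=n|Q|\leq|\G|^{2^n+1}$, so that Observation~\ref{basicobs}(a) gives
\[
\log_2|\Gh|\leq2^{c+2}|X|^c\leq|\G|^{(2^n+4)c}\leq|\G|^{(2N)^n}. \qedhere
\]
\end{proof}

For $\G=\Z_2^E$ we have $Q=\G$. The resulting $N$-acyclic group admits all
permutations of $E$ as symmetries, is nilpotent-by-abelian, and has order at
most $2^{2^{n(2N)^n}}$.

\subsection{Lower bounds}

The nilpotency class in this example is best possible up to the constant in
the exponent, and the order up to one exponential. A similar doubly
exponential lower bound, for simplicial complexes without short induced
cycles, is due to Constantinescu, Kahle and Varbaro~\cite{CKV}.

\begin{prop}\label{lowerprop}
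Let $\G$ be an $N$-acyclic $\E$-group with $n\geq2$ generators, $N\geq4$.
\begin{enumerate}
\item[(i)] $|\G|>3^{\kappa^{n-2}}$, where $\kappa:=\lfloor N/4\rfloor+1$.
\item[(ii)] If $R$ is a nilpotent normal subgroup with $\G/R$ abelian, then $R$
has class at least $2^{j(n-2)}$, where $j:=\lfloor\log_4(1+3N/8)\rfloor$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $H=\G[\alpha]$ with $|\alpha|\geq2$, so that $|H|\geq4$, and let
$a\in E\setminus\alpha$. Any non-trivial element of the free product
$H*\langle a\rangle$ with at most $N/2$ occurrences of $a$ remains non-trivial
in $\G$. For it is conjugate into a factor, or to some $h_1a\cdots h_ka$ with
$1\leq k\leq N/2$ and $h_i\neq1$. In the latter case a trivial value would give
a coset cycle of length $2k$, with generator sets alternating between $\alpha$
and $\{a\}$.

(i) It follows that the products $h_1ah_2\cdots ah_\kappa$ with
$h_i\in H\setminus\{1\}$ are pairwise distinct and non-trivial in $\G$. So
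$|\G[\alpha\cup\{a\}]|-1\geq(|H|-1)^\kappa$, and the claim follows by induction.

(ii) Let $(\gamma_d(R))_d$ be the lower central series of $R$. The commutator
of two generators is a non-trivial element of $R$. It thus suffices to pass
from $1\neq w_0\in H\cap\gamma_d(R)$ to a non-trivial element of
$\G[\alpha\cup\{a\}]\cap\gamma_{2^jd}(R)$. Every $w\neq1$ in
$H*\langle a\rangle$ lies in a unique conjugate of a factor, or else has an
infinite cyclic centraliser \cite[\S4.1]{MKS}. If $w$ commutes with $z^{-1}wz$,
then $z$ normalises that subgroup. As $|H|\geq3$, the subgroup is not normal.
So there is some $z\in H\cup\{a\}$ for which the group commutator of $w$ and
$z^{-1}wz$ is non-trivial. Starting from $w_0$, we apply this step $j$ times.
The result has at most $(4^{j+1}-4)/3\leq N/2$ occurrences of $a$, and its
value in $\G$ lies in $\gamma_{2^jd}(R)$.
\end{proof}

\section{From groups to groupoids}\label{groupoidsec}

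Recall from~\cite{Otto} that a \emph{constraint pattern} $\I=(S,E)$ is a finite
directed multi-graph with a fixpoint-free edge reversal $e\mapsto e^{-1}$. An
\emph{$\I$-groupoid} has objects $S$ and is generated by $E$, so that its
elements are represented by walks in $\I$. Coset cycles are defined as in
Definition~\ref{acycdef}, for subsets $\alpha=\alpha^{-1}$ of $E$; only such
subsets occur in this section. A complete $\I$-graph $\HH$ assigns finite sets
to the vertices of $\I$ and bijections to its edges. These bijections generate
a finite groupoid $\sym(\HH)$, and $\Gh$ is \emph{compatible} with $\HH$ if
$\Gh\succeq\sym(\HH)$.

The new difficulty is that a product of generators from $\alpha$ need not be a
walk. We overcome it with permutation modules in the links, instead of Lie
algebras. This works for every prime, but costs one exponential per level.

\subsection{Groups over a labelled graph}

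Fix a prime $p$, $N\geq3$, and a finite graph $Y$ with edge reversal, whose
edges carry labels from $E$ in a way that respects reversal. Let $F$ be the
free group on the edges of $Y$, with reversed edges as inverses, and let
$r\geq2$ bound its rank. Let $F[\alpha]$ be generated by the edges with labels
in $\alpha$, and let $I_\alpha$ be the augmentation ideal of $\Fp F[\alpha]$.
The \emph{level} of $\alpha$ is $|\alpha|/2$, and $n:=|E|/2$. In place of the
earlier parameters we put
\begin{equation}\label{recursion}
t_0:=1,\qquad c_k:=2Nt_{k-1},\qquad t_k:=p\,c_k\,r^{c_k+1}\qquad(k\geq1).
\end{equation}
For $\alpha$ of level $k\geq1$ let
$K_\alpha:=\{g\in F[\alpha]\colon g-1\in I_\alpha^{c_k+1}\}$. Let $P$ be the
quotient of $F$ by the normal closure of all $K_\alpha$, and $P[\alpha]$ the
image of $F[\alpha]$. Deletion of the edges with labels outside $\alpha$ maps
$K_\beta$ into $K_{\alpha\cap\beta}$ (with $K_\emptyset:=1$). So it induces a
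retraction $\pi_\alpha\colon P\to P[\alpha]$.

\begin{obs}\label{loewyobs}
For $\alpha$ of level $k$, $I_\alpha^{t_k}$ annihilates every
$\Fp P[\alpha]$-module. $P$ is a $p$-group of order at most $p^{r^{c_n+1}}$.
\end{obs}

\begin{proof}
Let $k\geq1$. The group $F[\alpha]/K_\alpha$ embeds into
$1+I_\alpha/I_\alpha^{c_k+1}$. So it is a $p$-group of order at most
$p^{r^{c_k+1}}$, and its dimension subgroup $D_{c_k+1}$ is trivial. By
Jennings's theorem~\cite{Jennings}, the augmentation ideal of a finite
$p$-group over $\Fp$ has nilpotency index $1+(p-1)\sum_ii\,d_i$, where
$p^{d_i}=|D_i:D_{i+1}|$. Here this is at most $t_k$.
\end{proof}

\begin{lem}\label{regularlem}
$P$ has no coset cycles of length up to $N$ formed by subgroups $P[\alpha]$.
\end{lem}

\begin{proof}
The retractions exclude length $2$. Let $h_j\in P[\alpha_j]$,
$0\leq j\leq m+1$, form a coset cycle with $1\leq m\leq N-2$. For
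$1\leq j\leq m$, let $U_j$ be the permutation module on the right cosets of
$P[\alpha_{j-1}\cap\alpha_j]$ in $P[\alpha_j]$, on which $F$ acts via
$\pi_{\alpha_j}$. Let $o_j$ be the trivial coset. Let $\varphi_j$ be the linear
form that is $0$ on the cosets contained in
$P[\alpha_{j-1}\cap\alpha_j]P[\alpha_j\cap\alpha_{j+1}]$ and $1$ on all others.
On
\[
M:=\Fp\mathbf{e}_0\oplus U_1\oplus\Fp\mathbf{e}_1\oplus\cdots\oplus U_m\oplus
\Fp\mathbf{e}_m
\]
we have a representation $\tau_j$ of $P$ that fixes all summands but
$\Fp\mathbf{e}_{j-1}$ and $U_j$ pointwise, and in which $g$ acts by
\begin{align*}
\mathbf{e}_{j-1}&\mapsto\mathbf{e}_{j-1}+(o_jg-o_j)+\varphi_j(o_jg)\,\mathbf{e}_j,\\
z&\mapsto zg+(\varphi_j(zg)-\varphi_j(z))\,\mathbf{e}_j\qquad(z\in U_j).
\end{align*}
For an edge $x$, the operator $\tau_j(x)$ can move $\mathbf{e}_{j-1}$ only if
the label of $x$ is in $\alpha_j\setminus\alpha_{j-1}$. It can add a multiple
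of $\mathbf{e}_j$ only if that label is in $\alpha_j\setminus\alpha_{j+1}$. So
for fixed $x$ the $\tau_j(x)$ involve disjoint sets of summands, and
$x\mapsto\prod_j\tau_j(x)$ defines an action of $F$ on $M$. As in
Observation~\ref{splitobs}, $F[\alpha_j]$ preserves the link
$M_j:=\Fp\mathbf{e}_{j-1}\oplus U_j\oplus\Fp\mathbf{e}_j$, where it acts by
$\tau_j$, as well as the parts of $M$ before and after $M_j$.

Let $\beta$ have level $k\geq1$. Then $K_\beta$ acts trivially on each $M_j$
with $\beta\subseteq\alpha_j$. The summands outside these links form an
$F[\beta]$-submodule. It has a filtration with at most $2m+1$ factors, each
trivial or equal to some $U_j$ with $\beta\cap\alpha_j\subsetneq\beta$. By
Observation~\ref{loewyobs} it is annihilated by $I_\beta^{(2m+1)t_{k-1}}$, and
$(2m+1)t_{k-1}\leq c_k$. So $K_\beta$ acts trivially on $M$, and $M$ is a
$P$-module.

Now $h_0$ fixes $\mathbf{e}_0$, and $h_{m+1}$ does not alter
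$\mathbf{e}_m$-coefficients. Following the vector through the links as in
Theorem~\ref{purethm}, we see that $\mathbf{e}_0\cdot h_0\cdots h_{m+1}$ has
$\mathbf{e}_m$-coefficient $\prod_{j=1}^m\varphi_j(o_jh_j)=1$. This contradicts
$h_0\cdots h_{m+1}=1$.
\end{proof}

Write $[w]\in P$ for the value of a walk $w$ in $Y$, and call $w$ a
\emph{$\beta$-walk} if its labels lie in $\beta$. The next lemma does the work
of the freeness analysis in \cite[Sections~6--8]{Otto}. Its proof uses a Fox
derivative~\cite{Fox}.

\begin{lem}\label{walklem}
Let $w$ be a walk from $y$ to $y'$ in $Y$ with $[w]\in P[\beta]P[\gamma]$. Then
there is a walk $w_1w_2$ from $y$ to $y'$ with $[w_1w_2]=[w]$, in which $w_1$ is
a $\beta$-walk and $w_2$ a $\gamma$-walk.
\end{lem}

\begin{proof}
Let $Z$ be the graph with vertices $(z,h)$, for $z$ in $Y$ and $h\in P[\beta]$,
and with an edge $(x,h)$ from $(z,h)$ to $(z',h\,\pi_\beta x)$ for each edge $x$
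from $z$ to $z'$. Let $C$ be the space of $1$-chains over $\Fp$ on the edges
with labels outside $\beta$, so that $(x^{-1},h)=-(x,h)$. The group $P[\beta]$
acts on $C$ from the left. For a word $u=x_1\cdots x_k$ in edges of $Y$, not
necessarily a walk, put
\[
\langle u\rangle:=\sum_{x_i\text{ labelled outside }\beta}
\bigl(x_i,\pi_\beta(x_1\cdots x_{i-1})\bigr)\in C .
\]
Then $u\mapsto(\langle u\rangle,\pi_\beta u)$ is a homomorphism
$F\to C\rtimes P[\beta]$. It kills $K_\delta$ for $\delta\subseteq\beta$. For
$\delta\not\subseteq\beta$ of level $k$, consider the affine action on $C$ as a
linear action on $C\oplus\Fp$. The ideal $I_\delta$ maps this module into $C$,
and $I_\delta^{t_{k-1}}$ annihilates $C$. So $K_\delta$ is killed again. Hence
$\langle u\rangle$ depends only on the value of $u$ in $P$.

Let $[w]=ab$ with $a\in P[\beta]$, $b\in P[\gamma]$. Then
$\langle w\rangle=a\langle b\rangle$ involves only edges $(x,h)$ with
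$h\in aP[\beta\cap\gamma]$. The walk $w$ lifts to a walk in $Z$ from $(y,1)$ to
$(y',a\,\pi_\beta b)$. Let $Z_0$ be the set of vertices reachable from $(y,1)$
by $\beta$-walks. The lift can leave or enter $Z_0$ only along edges with
labels outside $\beta$. If it ends outside $Z_0$, its net number of exits is
$1$, so some edge in the support of $\langle w\rangle$ is incident with $Z_0$.
We draw two conclusions.
\begin{enumerate}
\item[(a)] If $b=1$, then $\langle w\rangle=0$ and the lift ends in $Z_0$. So a
walk with value in $P[\beta]$ can be replaced by a $\beta$-walk with the same
end points and value.
\item[(b)] In any case $Z_0$ contains a vertex $(y'',h)$ with
$h\in aP[\beta\cap\gamma]$. So there is a $\beta$-walk $w_1$ from $y$ to $y''$
with $[w_1]=h$.
\end{enumerate}
The walk $w_1^{-1}w$ has its value in $P[\gamma]$. Applying~(a) to it, with
$\gamma$ for $\beta$, we obtain $w_2$.
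\end{proof}

If every edge of $Y$ is its own label, conclusion~(a) is the connectivity
property on which~\cite{ABO} rests. It is thus available in a finite $p$-group.

\subsection{Construction of N-acyclic groupoids}

\begin{theo}\label{groupoidthm}
Let $\I=(S,E)$ be a constraint pattern, $\HH$ a finite complete $\I$-graph,
$N\geq3$ and $p$ any prime. There is a finite $N$-acyclic $\I$-groupoid $\Gh$
that is compatible with $\HH$, has every symmetry of $\HH$, and is such that the
kernel of $\Gh\to\sym(\HH)$ at each object is a $p$-group. Moreover
$|\Gh|\leq|\sym(\HH)|\,p^{r^{c_n+1}}$, with $n=|E|/2$,
$r=\max(2,n|\sym(\HH)|)$ and $c_n$ as in~\eqref{recursion}.
\end{theo}

\begin{proof}
Let $Y$ be the Cayley graph of $\sym(\HH)$, and $P$ the associated group. Call
two walks from $s$ in $\I$ equivalent if their lifts to $Y$ at $1_s$ have the
same end point and the same value in $P$. Left multiplication by an element $g$
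with target $s$ maps the component of $1_s$ isomorphically onto that of $g$.
This map extends to a label-preserving automorphism of $Y$, which induces an
automorphism of $P$. So equivalence can be tested at any vertex over $s$, and is
a congruence. Let $\Gh$ be the quotient groupoid. Its generators are pairwise
distinct, as distinct edges have distinct values in $P$. Compatibility and the
size bound are clear, and the kernel groups embed into $P$. A symmetry of $\HH$
acts on $Y$ and permutes the $K_\alpha$, so it is a symmetry of $\Gh$.

Suppose that $h_i\in\Gh[\alpha_i]$, $i\in\Z_m$, form a coset cycle with
$m\leq N$. Represent $h_i$ by an $\alpha_i$-walk, and lift the concatenation of
these walks to $Y$. We get consecutive walks $w_i$ with $[w_i]\in P[\alpha_i]$
and $[w_0]\cdots[w_{m-1}]=1$. By Lemma~\ref{regularlem}, some $[w_i]$ lies in
$P[\alpha_{i-1}\cap\alpha_i]P[\alpha_i\cap\alpha_{i+1}]$. By
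Lemma~\ref{walklem}, $h_i$ then lies in
$\Gh[\alpha_{i-1}\cap\alpha_i]\Gh[\alpha_i\cap\alpha_{i+1}]$, which contradicts
separation.
\end{proof}

\section{Conclusion and an application to coverings}

In~\cite{Otto}, hypergraph coverings are obtained from groupoids, or from groups
that are acyclic over a constraint graph. We finish by showing that the plain
groups of Theorem~\ref{purethm} suffice, so that the elementary bound carries
over.

\paragraph{Hypergraph coverings.}
Let $\V=(V,S)$ be a finite hypergraph with $V=\bigcup S$, $|S|\geq2$ and
\emph{width} $w=\max_{s\in S}|s|$. A \emph{covering} of $\V$ is a hypergraph
$(\hat V,\hat S)$, $\hat S\neq\emptyset$, with a map $\pi\colon\hat V\to V$ that
sends hyperedges bijectively onto hyperedges and has the following lifting
property: for $\hat s\in\hat S$ over $s$, and any $s'\in S$, there is
$\hat s'\in\hat S$ over $s'$ with $\pi(\hat s\cap\hat s')=s\cap s'$. Two vertices
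are adjacent if they share a hyperedge. The covering is \emph{conformal} if every
clique lies in a hyperedge. If it also has no chordless cycles of lengths
$4,\dots,N$, then it is \emph{$N$-acyclic}, i.e.\ all its induced sub-hypergraphs
on up to $N$ vertices are acyclic.

\begin{theo}\label{hyperthm}
For $N\geq3$, $\V$ has a conformal $N$-acyclic covering with at most
$2^{|S|^{4(N-2)^{w-1}}}$ hyperedges.
\end{theo}

\begin{proof}
Let $X$ be the set of ordered pairs of distinct hyperedges. For
$U\subseteq V$ let $S_U:=\{s\in S\colon U\subseteq s\}$ and
$X_U:=X\cap S_U^2$; we write $S_v,X_v$ if $U=\{v\}$. As
$X_U\cap X_{U'}=X_{U\cup U'}$, these sets together with $\emptyset$ form a family
$\cF$ that is closed under intersection. For $X_U\neq\emptyset$ put
$\ell(X_U):=w-|\bigcap S_U|\geq1$. Since $\bigcap S_U$ determines $S_U$, this
makes $\cF$ a set system of height $w$. Let $P:=P(\cF)$ and $c:=(N-2)^{w-1}$. By
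Observation~\ref{basicobs}(a), $\log_2|P|\leq|S|^{4c}$.

Let $b\colon P\to\Fp^S$ be the homomorphism that applies the linear map
$(s,s')\mapsto\delta_{s'}-\delta_s$ to the part of degree~$1$. It maps $P[X_U]$
onto the vectors with coordinate sum $0$ and support in $S_U$. Fix $s_0\in S$,
and for $g\in P$ put
\[
z(g):=\delta_{s_0}+b(g),\qquad
U(g):=\{v\in V\colon\mathrm{supp}\,z(g)\subseteq S_v\}.
\]
Whether $v\in U(g)$ depends only on the coset $gP[X_v]$. Define
\begin{align*}
\hat s(g)&:=\{(v,gP[X_v])\colon v\in U(g)\},\qquad
\hat V:=\textstyle\bigcup_{g\in P}\hat s(g),\\
\hat S&:=\{\hat s(g)\colon z(g)=\delta_s\text{ for some }s\in S\},
\end{align*}
and let $\pi$ be the first projection. If $z(g)=\delta_s$, then $U(g)=s$, so
$\pi$ maps $\hat s(g)$ bijectively onto $s$. For $s'\neq s$ let
$g':=g\exp x$ with $x=(s,s')$. Then $z(g')=\delta_{s'}$, and $\hat s(g')$ shares
with $\hat s(g)$ the vertices over $s\cap s'$. So we have a covering, with
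$|\hat S|\leq|P|$.

Every set $\hat s(g)$ lies in a hyperedge. Indeed $z(g)$ has coordinate sum $1$,
so there is some $s$ in its support, and $\delta_s-z(g)=b(h)$ for some
$h\in P[X_{U(g)}]$. Then $z(gh)=\delta_s$ and $\hat s(g)\subseteq\hat s(gh)$.
Consequently a set of vertices lies in a hyperedge if, and only if, its cosets
have a common element.

Now let $C_i$, $i\in\Z_m$, $3\leq m\leq N$, be left cosets of subgroups $P[u_i]$,
$u_i\in\cF$, with elements $g_i\in C_{i-1}\cap C_i$. By Theorem~\ref{purethm}
there is an $i$ with $g_i^{-1}g_{i+1}=hh'$, where $h\in P[u_{i-1}\cap u_i]$ and
$h'\in P[u_i\cap u_{i+1}]$. Then $g_ih\in C_{i-1}\cap C_i\cap C_{i+1}$. For
$m\geq4$ this provides a chord. For $m=3$ it says that three pairwise
intersecting cosets have a common element. The same follows for any number of
cosets by induction, since two of them may be replaced by their intersection,
which is a coset of the same kind. So the covering is conformal.
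\end{proof}

For fixed $N$ and $w$, these coverings are singly exponential in a polynomial
of $|S|$.

\paragraph{Open problems.}
Two questions remain. The first is whether the least order of an $N$-acyclic
group on $n$ involutions is $2^{N^{O(n)}}$. Proposition~\ref{lowerprop} shows that
this would be optimal, and that no essential gain can come from a smaller
nilpotency class. The second is whether $N$-acyclic groupoids can be of
elementary size. Theorem~\ref{purethm} provides the acyclicity at that cost.
What is missing is Lemma~\ref{walklem} for groups of comparable size, since our
proof of it needs the regular representation of $P[\beta]$.

\end{document}
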